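\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{coro}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theor]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HZ}{H\underline{\mathbb Z}}
\newcommand{\MR}{M\mathbb R}
\newcommand{\BPR}{BP\mathbb R}
\newcommand{\MUG}{MU^{(\!(G)\!)}}
\newcommand{\BPG}{BP^{(\!(G)\!)}}
\newcommand{\BPGm}{BP^{(\!(G)\!)}\langle m\rangle}
\newcommand{\cF}{\mathcal F}
\newcommand{\tEG}{\widetilde{EG}}
\newcommand{\tEF}{\widetilde{E\mathcal F}}

\begin{document}

\title{On higher Real Johnson--Wilson cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Hu's comparison of $\BPR\langle n\rangle$ with its Borel and Tate cohomology to the spectra $\BPGm$, for every cyclic $2$-group $G$, and we identify the cofiber of the completion map. In particular $\BPGm$ is the connective cover of its Borel cohomology spectrum, which answers a question of Carrick and Hill.
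\end{abstract}

\maketitle

\section{Introduction}

The Real Johnson--Wilson spectrum $\BPR\langle n\rangle$ is a $C_2$-spectrum whose underlying homotopy is $\Z_{(2)}[v_1,\ldots,v_n]$. It is the first member of a larger family. For a cyclic $2$-group $G$, Hill, Hopkins and Ravenel~\cite{hhr} introduced the norm $\BPG=N_{C_2}^G\BPR$, together with a method for killing $G$-orbits of generators in it. This produces $G$-spectra $\BPGm$ with
\begin{equation}
\pi_*^e\BPGm=\Z_{(2)}[G\cdot t_1,\ldots,G\cdot t_m].
\end{equation}
They have chromatic height $m|G|/2$, and their fixed points serve as connective models of the higher real $K$-theories~\cite{bhsz,ch}. For $G=C_2$ they are the spectra $\BPR\langle m\rangle$.

Hu~\cite{hu} calculated the coefficients of $\BPR\langle n\rangle$ from its Tate diagram. The main point of that calculation is that $\BPR\langle n\rangle$ differs from its Borel cohomology spectrum in a controlled way: the geometric fixed points have coefficients $\F_2[b]$, with $b$ of degree $2^{n+1}$, and the Tate spectrum has coefficients $\F_2[b,b^{-1}]$. Greenlees and Meier~\cite{gmei} reworked the calculation and proved that $\BPR\langle n\rangle$ has Gorenstein duality.

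Much less has been known for larger groups. Carrick~\cite{carrick} proved that $\BPG$ itself agrees with its Borel cohomology spectrum. Carrick and Hill~\cite{ch} proved that the maps
\begin{equation}\label{completion}
\BPGm^H\longrightarrow \BPGm^{hH},\qquad H\subseteq G,
\end{equation}
are isomorphisms on homotopy groups in all sufficiently large degrees. They give no bound, and they leave open whether this holds in all degrees $\geq0$, as it does for $G=C_2$.

We show that it does, and we find the exact range. For $H\neq e$, the map~\eqref{completion} is an isomorphism in all degrees above
\[ -2-|G:H|\,(2^{m+1}-2), \]
and it fails to be one in that degree. More precisely, the cofiber of the completion map is the Brown--Comenetz dual of $\tEG\wedge\BPGm$, shifted by an explicit representation. We use this to calculate the Tate spectrum for the family of proper subgroups of every $H\neq e$, and the $RO(C_2)$-graded coefficients of every $\BPGm$. Hu's theorems are the case $G=C_2$. We also determine which quotients of $\BPG$ by orbits of the $t_k$ are complete, and this gives a new proof of Carrick's theorem.

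We do not obtain a closed formula for all the $RO(G)$-graded coefficients when $|G|>2$. Even for $G=C_4$ and $m\leq2$, the integer-graded groups require long calculations~\cite{hhr2,hswx}. What we determine for all $G$ and $m$ is the difference between the genuine and the Borel theory, in terms of the genuine one.

The method differs from Hu's, since the differentials in the Tate spectral sequence are not known for general $G$. We first prove that $\BPGm$ has Gorenstein duality for every $G$. The form of this statement, and the use of stable Koszul complexes on infinitely many generators, come from the case $G=C_2$ in~\cite{gmei}. Our proof uses the Reduction Theorem of~\cite{hhr} and a connectivity argument. It needs neither a ring structure on $\BPGm$ nor any knowledge of its equivariant coefficients. Duality then converts the connectivity of the geometric fixed points into an upper bound for the cofiber of the completion map.

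Section 2 reviews the constructions and states the results. Section 3 proves the duality theorem, and Section 4 calculates the geometric spectra. Section 5 treats Tate and Borel cohomology, and shows by an example that the choice of the generators $t_k$ matters. Section 6 calculates the $RO(C_2)$-graded coefficients.

\section{Review of $\MUG$-theory and statement of the main results}

Everything is localized at $2$, and $\Z$ means $\Z_{(2)}$. Let $G\neq e$ be a cyclic $2$-group with generator $\gamma$, and put $g=|G|/2$. We write $\rho_H$ for the regular representation of $H$, with $\rho=\rho_G$ and $\rho_2=\rho_{C_2}=1+\sigma$. Let $\tau=\mathbb R[G/C_2]$, and let $\lambda$ be the plane on which $\gamma$ rotates by $2\pi/|G|$. A $G$-spectrum is $k$-connective if its homotopy Mackey functors vanish below degree $k$. Equivalently, all its geometric fixed point spectra $\Phi^H$ are $k$-connective.

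Let $R=\MUG=N_{C_2}^G\MR$, a commutative $G$-ring spectrum. We write $\otimes$ for the smash product of modules and $D$ for the dual of a module. Let $Q=\pi_{2*}^eR$, and say that $\pi^e_{2w}R$ has \emph{weight} $w$. The first smash factor of $R$ provides elements $v_0=2,v_1,v_2,\ldots$ of $Q$. We use the following facts from~\cite{hk} and~\cite[\S5]{hhr}.
\begin{itemize}
\item Restriction identifies $\pi_{*\rho_2}^{C_2}R$ with $Q$. There are elements $x_i$ of weight $i$ such that $Q=\Z[\gamma^jx_i\mid i\geq1,\ 0\leq j<g]$. We call any such sequence a \emph{system of generators}, and we fix one.
\item As a $C_2$-spectrum, $R$ is a wedge of spectra $\Sigma^{w\rho_2}\BPR$, indexed by a basis of $Q$ over $BP_*$. Moreover $\Phi^{C_2}\BPR\simeq H\F_2$.
\item If $H\neq e$ has index $r$, then $R$ restricts to $N_{C_2}^H(\MR^{\wedge r})$, and so $\Phi^HR\simeq MO^{\wedge r}$.
\end{itemize}

The relative norm $NM=R\wedge_{N_{C_2}^GR}N_{C_2}^GM$ is a symmetric monoidal functor from $C_2$-equivariant to $G$-equivariant $R$-modules~\cite{bh}. It takes $\Sigma^{i\rho_2+1}R$ to $\Sigma^{i\rho+\tau}R$. For sets $E$ and $T$ of positive integers, put
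\[ K_i=N(R/x_i),\qquad K_E=\bigotimes_{i\in E}K_i,\qquad X_T=K_{T^c}. \]
Here $T^c$ is the complement of $T$, and infinite smash products are formed along the units $R\to K_i$. Thus $X_T$ is the quotient $R/(G\cdot x_i\mid i\notin T)$ of~\cite[\S2.4]{hhr}, and $\pi_*^eX_T=\Z[\gamma^jx_i\mid i\in T,\ 0\leq j<g]$. The Reduction Theorem states that
\begin{equation}\label{reduction}
X_\emptyset\simeq\HZ,
\end{equation}
and the unit $R\to X_\emptyset$ is an isomorphism on $\underline\pi_0$. See~\cite[\S6]{hhr}, and~\cite[\S2.1]{slice} for arbitrary systems of generators.

Let $\mathbf F$ be the universal $2$-typical formal group law, viewed over $Q$. There is a canonical strict isomorphism $\psi\colon\mathbf F\to\gamma\mathbf F$, and the elements $t_k$ are defined by
\[ \psi(z)=\sum_{k\geq0}{}^{\gamma\mathbf F}\,t_kz^{2^k},\qquad t_0=1. \]
The composite $\gamma^{g-1}\psi\circ\cdots\circ\gamma\psi\circ\psi$ is, up to sign, the formal inverse of $\mathbf F$; see~\cite[\S1.3]{bhsz}. In the \emph{standard} system of generators, $x_{2^k-1}=t_k$, and the other $x_i$ are polynomial generators of $MU_*$ killed by the Quillen idempotent. With this system,
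\[ \BPGm=X_{\{1,3,\ldots,2^m-1\}}. \]

For any system and any finite $T$, we say that $X_T$ has \emph{finite height} if $\pi_*^eX_T/(v_0,v_1,\ldots)$ is finite. For the standard system this holds whenever $T$ is a finite set of numbers $2^k-1$, by~\cite[\S3]{ch} or by~\eqref{finite} below. We put
\[ d=d(T)=\sum_{i\in T}(i+1), \]
so that $d=2^{m+1}-2$ for $\BPGm$.

For a family $\cF$ of subgroups there is a cofiber sequence $E\cF_+\to S^0\to\tEF$. The completion map $X\to F(E\cF_+,X)$ has fiber $F(\tEF,X)$. By the Tate diagram~\cite{gmay}, its cofiber is also the cofiber of the map
\[ \tEF\wedge X\longrightarrow\tEF\wedge F(E\cF_+,X) \]
from the geometric spectrum to the Tate spectrum. The family $\{e\}$ gives the Borel cohomology spectrum $F(EG_+,X)$, and $X$ is \emph{complete} if the completion map for this family is an equivalence. When $\cF$ is the family of proper subgroups of $H\neq e$, the $H$-fixed points of the displayed map will be written $\Phi^HX\to t_HX$. In particular $t_{C_2}X=X^{tC_2}$.

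Finally, $IY$ denotes the Brown--Comenetz dual of a $G$-spectrum $Y$, so that $\pi_\alpha^HIY=\mathrm{Hom}(\pi_{-\alpha}^HY,\mathbb Q/\Z)$. The rational dual $I_{\mathbb Q}Y$ is defined in the same way. The Anderson dual $I_\Z Y$ is the fiber of $I_{\mathbb Q}Y\to IY$.

\begin{theor}\label{main}
Let $X=\BPGm$, or more generally let $X=X_T$ have finite height.

{\rm(1)} For every nonempty family $\cF$ there is a cofiber sequence of $R$-modules
\[ X\longrightarrow F(E\cF_+,X)\longrightarrow\Sigma^{-2-d\rho}\,I(\tEF\wedge X). \]

{\rm(2)} Let $H\subseteq G$ and $\alpha\in RO(G)$. The map $\pi_\alpha^HX\to\pi_\alpha^HF(EG_+,X)$ is an isomorphism if
\[ \dim\alpha^J>-2-d\,|G:J|\qquad\text{for all subgroups }e\neq J\subseteq H. \]
In particular, $X$ is the connective cover of $F(EG_+,X)$.

{\rm(3)} The bound is sharp. If $T\neq\emptyset$, $H\neq e$ and $q=-2-d\,|G:H|$, then $\pi_qX^H=0$ and $\pi_qX^{hH}=\Z/2$.
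\end{theor}

For $T=\emptyset$ the bound is sharp as well, since $\pi_{-2}\HZ^{hH}=\Z/|H|$.

To describe the Tate spectra, fix $m$ and $r$. Take variables $t_{k,j}$ of degree $2^k-1$, for $1\leq k\leq m$ and $0\leq j<r$. Define polynomials $c_k$ over $\F_2$ by
\begin{equation}\label{theta}
\theta_j(z)=z+\sum_kt_{k,j}z^{2^k},\qquad
\theta_{r-1}\circ\cdots\circ\theta_0(z)=z+\sum_kc_kz^{2^k},
\end{equation}
and put $A_r=\F_2[t_{k,j}]/(c_1,\ldots,c_{mr})$. This algebra is finite-dimensional, with Poincar\'e series
\begin{equation}\label{poincare}
\prod_{k=1}^{mr}(1-y^{2^k-1})\Big/\prod_{k=1}^m(1-y^{2^k-1})^r.
\end{equation}

\begin{theor}\label{tate}
Let $X=\BPGm$, and let $H\neq e$ have index $r$. As graded abelian groups,
\[ \pi_*\Phi^HX\cong A_r[b],\qquad \pi_*t_HX\cong A_r[b,b^{-1}],\qquad |b|=2^{mr+1}, \]
and the map $\Phi^HX\to t_HX$ is a connective cover.
\end{theor}

Since $A_1=\F_2$, the case $G=C_2$ is Hu's calculation~\cite[Theorem 2.1(1) and Proposition 4.2]{hu}. The geometric fixed points for $r\leq2$ were studied in~\cite{quot,slice}.

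Next let $h=mg$ and $P=\pi^e_{2*}\BPGm$, with weight $w$ placed in degree $w\rho_2$. Let $a$ be the Euler class, of degree $-\sigma$, and let $u$ have degree $1-\sigma$. (Our $u$ is the inverse of the operator called $\sigma$ in~\cite{hu}.) For integers $j$ and $s\geq0$, define ideals of $P$ by
\begin{align*}
\mathfrak a_j&=(v_k\mid 0\leq k\leq h,\ 2^{k+1}\text{ divides }j),\\
\mathfrak b_{j,s}&=(v_k\mid 0\leq k\leq h,\ 2^{k+1}\text{ divides }j,\ 2^{k+1}-1\leq s).
\end{align*}
Let $Z_j'=P$ if $j$ is a multiple of $2^{h+1}$, and $Z'_j=\mathfrak a_j$ otherwise. Let $Z_j=P$ if $j$ is a nonnegative multiple of $2^{h+1}$, and $Z_j=\mathfrak a_j$ otherwise.

\begin{theor}\label{coeff}
Let $X=\BPGm$. Then $P/(v_0,\ldots,v_h)=A_g$, and as $RO(C_2)$-graded abelian groups
\begin{align*}
\pi_\star^{C_2}F(EG_+,X)&\cong\bigoplus_{j,s}(Z_j'/\mathfrak b_{j,s})\,u^ja^s,\\
\pi_\star^{C_2}X&\cong\bigoplus_{j,s}(Z_j/\mathfrak b_{j,s})\,u^ja^s\ \oplus\bigoplus_{l,s\geq1}\Sigma^{-1}A_g\,u^{-l2^{h+1}}a^{-s}.
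\end{align*}
\end{theor}

For $G=C_2$ this is the additive form of~\cite[Theorems 2.1(2) and 2.2]{hu}. The last summand, which occurs already for $\HZ$, is not displayed there; compare~\cite[\S4]{gmei}.

These results rest on the following duality. Let $\Gamma(x)$ be the fiber of $R\to R[x^{-1}]$. For finite $T$ put
\[ \Gamma_T=\bigotimes_{i\in T}N\Gamma(x_i),\qquad W_T=\sum_{i\in T}(i\rho+\tau). \]
The module $\Gamma_T$ is an equivariant stable Koszul complex, and it comes with a map to $R$.

\begin{theor}\label{duality}
For every system of generators and every finite $T$, there are equivalences of $R$-modules
\[ I_\Z X_T\simeq\Sigma^{W_T+2-\lambda}\,\Gamma_T\otimes X_T,\qquad
I_\Z(\Gamma_T\otimes X_T)\simeq\Sigma^{W_T+2-\lambda}X_T. \]
\end{theor}

For $\BPR\langle n\rangle$ this is the theorem of Greenlees and Meier~\cite{gmei}.

\begin{coro}\label{cor}
{\rm(1)} For a set $U$ of positive integers, $\BPG/(G\cdot t_k\mid k\notin U)$ is complete if and only if $U$ is infinite.

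{\rm(2)} For every $H\subseteq G$, the spectrum $\BPGm^H$ lies in the thick subcategory generated by the underlying spectrum of $\BPGm$.
\end{coro}

Part (1) contains the completeness of $\BPG$ proved in~\cite{carrick}. Part (2) is the equivariant step proposed in Question (1) of~\cite{ch}, which asks whether $\BPGm^H$ lies in the thick subcategory generated by $BP\langle h\rangle$. We do not address the nonequivariant step of that question.

\section{Anderson duality calculations}

In this section we prove Theorem~\ref{duality}, in a form that allows $T$ to be infinite.

For $x=x_i$, the dual $D(R/x)\simeq\Sigma^{-i\rho_2-1}R/x$ is the fiber of $x\colon R\to\Sigma^{-i\rho_2}R$. So the dual $\epsilon\colon D(R/x)\to R$ of the unit factors as
\[ D(R/x)\xrightarrow{\ \beta\ }\Gamma(x)\xrightarrow{\ \iota\ }R. \]
Put $\kappa_i=\Sigma^{i\rho+\tau}N\Gamma(x_i)$, and let $\beta_i=\Sigma^{i\rho+\tau}N\beta\colon K_i\to\kappa_i$.

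\begin{lemma}\label{socle}
The module $K_i$ is dualizable. There is an equivalence $DK_i\otimes\kappa_i\simeq K_i$ under which the map $DK_i\otimes\kappa_i\to\kappa_i$ induced by the unit of $K_i$ becomes $\beta_i$.
\end{lemma}

\begin{proof}
Inverting $x$ kills $D(R/x)$, so $1\otimes\iota\colon D(R/x)\otimes\Gamma(x)\to D(R/x)$ is an equivalence. The two maps
\[ \epsilon\otimes1,\quad\beta\circ(1\otimes\iota)\colon\ D(R/x)\otimes\Gamma(x)\longrightarrow\Gamma(x) \]
both become $\epsilon\otimes\iota$ after composition with $\iota$. Their source has no nonzero maps to any suspension of $R[x^{-1}]$, so they are homotopic. Now apply the symmetric monoidal functor $N$ and suspend by $i\rho+\tau$.
\end{proof}

For finite $T$, define
\[ \kappa^T=\Big(\bigotimes_{i\in T}\kappa_i\Big)\otimes K_{T^c}=\Sigma^{W_T}\Gamma_T\otimes X_T. \]
The maps $\beta_i$ give maps $\kappa^T\to\kappa^{T'}$ for $T\subseteq T'$. For infinite $T$, we define $\kappa^T$ as the colimit over the finite subsets of $T$. By~\eqref{reduction}, $\kappa^\emptyset\simeq\HZ$.

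\begin{lemma}\label{filtration}
Let $T\subsetneq T'$, and let $i_0$ be the least element of $T'\setminus T$. The cofiber of $\kappa^T\to\kappa^{T'}$ has an exhaustive increasing filtration with successive quotients $\HZ\wedge V_w$, for $w\geq i_0$. Here $V_w$ is a finite wedge of spectra $G_+\wedge_HS^{-k\rho_H}$ with $k|H|=2w$.
\end{lemma}

\begin{proof}
We use the twisted monoid rings of~\cite[\S2.4]{hhr}, graded by weight. Let $S^0[x_i]=\bigvee_{l\geq0}S^{li\rho_2}$ be the free associative $C_2$-ring on $x_i$, with its map to $R$. Let $S^0[x_i^{\pm1}]$ be the telescope of right multiplication by $x_i$. Consider the graded left module
\[ M_i=\Sigma^{i\rho_2}\big(S^0[x_i^{\pm1}]/S^0[x_i]\big)\simeq\bigvee_{l\geq0}S^{-li\rho_2}, \]
whose $l$-th summand is given weight $-li$. The summand $S^0$ is a submodule. Extending scalars to $R$ turns its inclusion into $\Sigma^{i\rho_2+1}\beta$.

Put $B=\bigwedge_{i\geq1}N_{C_2}^GS^0[x_i]$ and $M^T=\bigwedge_{i\in T}N_{C_2}^GM_i$. Then $M^T$ is a graded $B$-module, on which the factors of $B$ with $i\notin T$ act through their augmentations. The norm commutes with smash products and geometric realizations, so
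\[ \kappa^T\simeq R\wedge_BM^T, \]
compatibly with inclusions of sets.

By the distributive law for the norm, $M^T$ is a wedge indexed by the $G$-orbits of monomials, taken up to sign, in the $\gamma^jx_i^{-1}$ with $i\in T$. A monomial of weight $-w$ with stabilizer $H$ contributes $G_+\wedge_HS^{-k\rho_H}$, where $k|H|=2w$. There are finitely many monomials of each weight.

The quotient $M^{T'}/M^T$ consists of the monomials that involve an index in $T'\setminus T$, so it lies in weights $\leq-i_0$. Filter it by the submodules of weight $\geq-w$. Each successive quotient $V_w$ lies in a single weight, so $B$ acts on it through $B\to S^0$. Hence $R\wedge_BV_w\simeq X_\emptyset\wedge V_w\simeq\HZ\wedge V_w$.
\end{proof}

Write $\nabla=\Sigma^{\lambda-2}I_\Z$. This functor takes colimits of $R$-modules to limits, and $K\otimes\nabla M\simeq\nabla(DK\otimes M)$ for dualizable $K$. For a cyclic group one has $I_\Z\HZ\simeq\Sigma^{2-\lambda}\HZ$, see~\cite[\S3.2]{gmei}. Thus $\nabla\HZ\simeq\HZ$.

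It follows that $\nabla(\HZ\wedge V_w)$ is a finite wedge of spectra $\HZ\wedge G_+\wedge_HS^{k\rho_H}$. Each of these is $k$-connective, and $k\geq w/g$. The fiber of $\nabla\kappa^{T'}\to\nabla\kappa^T$ is the limit of a tower with these layers, and the tower stabilizes in each degree. Therefore
\begin{equation}\label{estimate}
\text{the fiber of }\nabla\kappa^{T'}\to\nabla\kappa^T\text{ is }\lceil i_0/g\rceil\text{-connective.}
\end{equation}

\begin{prop}\label{general}
For every set $T$ of positive integers, $X_T\simeq\nabla\kappa^T$ as $R$-modules.
\end{prop}

\begin{proof}
Let $\kappa=\kappa^{\{1,2,\ldots\}}$ and $Y=\nabla\kappa$. For finite $E$, Lemma~\ref{socle} gives
\[ K_E\otimes Y\simeq\nabla(DK_E\otimes\kappa)\simeq\nabla\kappa^{E^c}. \]
By the same lemma, for $E\subseteq E'$ the map induced by $K_E\to K_{E'}$ corresponds to the dual of $\kappa^{(E')^c}\to\kappa^{E^c}$. Let $E$ run through an increasing sequence of finite sets with union $T^c$. By~\eqref{estimate}, the connectivity of the fiber of $\nabla\kappa^{E^c}\to\nabla\kappa^T$ tends to infinity. Passing to the colimit, we get
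\begin{equation}\label{twisted}
X_T\otimes Y\simeq\nabla\kappa^T.
\end{equation}

It remains to show that $Y\simeq R$. By~\eqref{estimate}, the map $Y\to\nabla\kappa^\emptyset\simeq\HZ$ has $1$-connective fiber. So $Y$ is connective and $\underline\pi_0Y=\underline\Z$. A generator of $\pi_0^GY$ gives a module map $f\colon R\to Y$ which is an isomorphism on $\underline\pi_0$.

The fiber $R'$ of $R\to X_\emptyset$ is $1$-connective, so $X_\emptyset\otimes f$ is also an isomorphism on $\underline\pi_0$. By~\eqref{reduction} and~\eqref{twisted}, its source and target have homotopy only in degree $0$. Hence it is an equivalence. The cofiber $C$ of $f$ is thus connective and satisfies $C\simeq R'\otimes C$. By induction $C$ is $k$-connective for every $k$, so $C\simeq*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{duality}]
For finite $T$, Proposition~\ref{general} is the second equivalence. The homotopy Mackey functors of $\HZ\wedge V_w$ are finitely generated and lie in degrees $\leq-w/g$. By Lemma~\ref{filtration}, those of $\kappa^T$ are therefore finitely generated in each degree. Hence $\kappa^T\simeq I_\Z I_\Z\kappa^T$, and dualizing the second equivalence gives the first.
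\end{proof}

\section{The geometric spectra}

Fix a subgroup $H\neq e$ of index $r$. The counit $N_{C_2}^HR\to R$ and the equivalence $\Phi^HN_{C_2}^H\simeq\Phi^{C_2}$ give a map of commutative ring spectra $\nu\colon\Phi^{C_2}R\to\Phi^HR$. We obtain a ring homomorphism
\[ \varphi\colon Q=\pi_{*\rho_2}^{C_2}R\longrightarrow\pi_*\Phi^{C_2}R\xrightarrow{\ \nu\ }\pi_*\Phi^HR, \]
which takes weight to degree. It kills every $v_k$, including $v_0=2$, because $\Phi^{C_2}\BPR\simeq H\F_2$. The element $\varphi(y)$ is obtained by applying $\Phi^H$ to the norm of $y$. Conjugating $y$ by an element of $H$ changes this at most by a sign, so $\varphi(\gamma^ry)=\varphi(y)$.

By the double coset formula, the restriction of $NM$ to $H$ is the smash product of the relative norms to $H$ of the conjugates $\gamma^jM$, for $0\leq j<r$. Therefore
\begin{equation}\label{phinorm}
\Phi^HK_i\simeq\bigotimes_{j=0}^{r-1}\Phi^HR/\varphi(\gamma^jx_i),\qquad
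\Phi^HN\Gamma(x_i)\simeq\bigotimes_{j=0}^{r-1}\Gamma(\varphi(\gamma^jx_i)),
\end{equation}
where the right sides are formed in $\Phi^HR$-modules. In particular, $\Phi^HX_T$ is connective with $\pi_0=\Z/2$.

For finite $T$, let $L_T$ be the cofiber of $\Gamma_T\to R$.

\begin{lemma}\label{torsion}
If $X_T$ has finite height, then $\tEG\wedge(L_T\otimes K_E)\simeq*$ for some finite $E\subseteq T^c$. Consequently
\begin{equation}\label{star}
\tEG\wedge(\Gamma_T\otimes X_T)\longrightarrow\tEG\wedge X_T\quad\text{is an equivalence.}
\end{equation}
\end{lemma}

\begin{proof}
By hypothesis, there is a finite $E\subseteq T^c$ such that each $\gamma^jx_i$ with $i\in T$ is nilpotent modulo the $v_k$ and the conjugates of the $x_{i'}$ with $i'\in E$. Let $H\neq e$. The map $\varphi$ kills the $v_k$. For $i'\in E$, the square of $\varphi(\gamma^jx_{i'})$ acts as zero on $\Phi^HK_E$, by~\eqref{phinorm}. So for $i\in T$, each $\varphi(\gamma^jx_i)$ acts nilpotently on $\pi_*\Phi^HK_E$.

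By~\eqref{phinorm} again, $\Phi^H(\Gamma_T\otimes K_E)\to\Phi^HK_E$ is an equivalence. This proves the first claim. The second follows by smashing with $K_{T^c\setminus E}$.
\end{proof}

For the rest of this section we use the standard generators. Let
\[ Q_r=\F_2[x_{i,j}\mid i\geq1,\ 0\leq j<r] \]
be the quotient of $Q/2$ in which $\gamma^ry$ is identified with $y$. Here $x_{i,j}$ is the image of $\gamma^jx_i$. Then $\varphi$ factors through $Q_r$. Put $t_{k,j}=x_{2^k-1,j}$, and define $c_k\in Q_r$ by~\eqref{theta}, now summing over all $k\geq1$.

\begin{lemma}\label{phiR}
The map $\varphi$ induces an isomorphism $Q_r/(c_1,c_2,\ldots)\cong\pi_*\Phi^HR$. For $H=C_2$, the kernel of $\varphi$ in $Q$ is $(v_0,v_1,\ldots)$.
\end{lemma}

\begin{proof}
For $H=C_2$, the splitting of $R$ into suspensions of $\BPR$ shows that $\varphi$ is onto with kernel $(v_0,v_1,\ldots)$. In general $R$ restricts to $N_{C_2}^H(\MR^{\wedge r})$, and the unit $\MR^{\wedge r}\to R$ of the norm adjunction provides a section of $\nu$. So $\varphi$ is onto for every $H$.

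The ideal $(v_0,v_1,\ldots)$ is generated by the coefficients of the $2$-series of $\mathbf F$. It is $G$-invariant, because $\mathbf F\cong\gamma\mathbf F$. Modulo this ideal, every $\gamma^j\mathbf F$ is therefore additive. So $\varphi$ carries $\gamma^j\psi$ to the image of $\theta_{j\bmod r}$. If $\theta$ is the image of $\theta_{r-1}\circ\cdots\circ\theta_0$, it follows that the $(g/r)$-fold composite of $\theta$ is the identity.

The ring $\pi_*\Phi^HR=\pi_*MO^{\wedge r}$ is polynomial over $\F_2$. The additive power series over it therefore form, under sum and composition, a ring of characteristic $2$ without zero divisors. Since $g/r$ is a power of $2$, in this ring we have $(\theta-1)^{g/r}=\theta^{g/r}-1=0$. Hence $\theta=1$, that is, $\varphi(c_k)=0$ for all $k$.

Finally, $c_k\equiv\sum_jt_{k,j}$ modulo decomposables. So $Q_r/(c_1,c_2,\ldots)$ is polynomial, with $r-1$ generators in each degree $2^k-1$ and $r$ generators in every other positive degree. The same holds for $\pi_*MO^{\wedge r}\cong\pi_*MO\otimes H_*(MO;\F_2)^{\otimes(r-1)}$. Our surjection is therefore an isomorphism.
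\end{proof}

Let $P_r=\F_2[t_{k,j}\mid1\leq k\leq m,\ 0\leq j<r]$ be the quotient of $Q_r$ by all the other variables. The next lemma is in substance contained in~\cite[\S3]{ch}, and for $r=2$ in~\cite{quot}. We include a short proof.

\begin{lemma}\label{algebra}
In $P_r$ we have $c_k=0$ for $k>mr$, and $c_1,\ldots,c_{mr}$ is a regular sequence. The Poincar\'e series of $A_r$ is~\eqref{poincare}. It is a palindromic polynomial of degree $2^{mr+1}-2-rd$, where $d=2^{m+1}-2$.
\end{lemma}

\begin{proof}
Over $P_r$ each $\theta_j$ is a polynomial of degree at most $2^m$, which gives the first claim. Over a field, polynomials whose composite is $z$ must all have degree $1$. So the origin is the only common zero of the $mr$ homogeneous polynomials $c_1,\ldots,c_{mr}$ in $mr$ variables, and they form a regular sequence. This gives~\eqref{poincare}, which is palindromic of degree
\[ \sum_{k=1}^{mr}(2^k-1)-r\sum_{k=1}^m(2^k-1)=2^{mr+1}-2-rd.\qedhere \]
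\end{proof}

By Lemma~\ref{phiR} for $H=C_2$, the ideals $(v_1,v_2,\ldots)$ and $(c_1,c_2,\ldots)$ of $Q/2=Q_g$ are equal. Comparing weights, we get $(v_1,\ldots,v_h)=(c_1,\ldots,c_h)$. Hence
\begin{equation}\label{finite}
P/(v_0,v_1,\ldots)=P/(v_0,\ldots,v_h)=A_g.
\end{equation}
Since $P/2$ is polynomial on $h$ generators and $A_g$ is finite, the sequence $v_0,\ldots,v_h$ is regular in $P$.

\begin{prop}\label{geometric}
There is an additive isomorphism $\pi_*\Phi^H\BPGm\cong A_r[b]$, with $|b|=2^{mr+1}$.
\end{prop}

\begin{proof}
By~\eqref{phinorm}, $\Phi^H\BPGm$ is a smash product of two-cell $\Phi^HR$-modules, one for each variable killed by $Q_r\to P_r$. Filter it by the number of top cells. The resulting spectral sequence converges, and its $E^1$-term is the Koszul complex of these variables on $\pi_*\Phi^HR$. By Lemma~\ref{phiR},
\[ E^2=\mathrm{Tor}^{Q_r}\big(Q_r/(c_1,c_2,\ldots),P_r\big). \]
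We may instead compute this with the Koszul complex of the $c_k$ on $P_r$. Lemma~\ref{algebra} then gives
\[ E^2\cong A_r\otimes\Lambda(e_k\mid k>mr), \]
where $e_k$ has filtration $1$ and total degree $2^k$.

There is exactly one monomial in the $e_k$ in each degree $l2^{mr+1}$ with $l\geq0$, and there are no others. Its multiples by $A_r$ lie in a single filtration, and in degrees at most $(l+1)2^{mr+1}-2$. A differential lowers the degree by $1$ and changes the filtration, so all differentials vanish. Each degree meets at most one filtration, so there are no additive extensions.
\end{proof}

\section{Tate and Borel cohomology}

We now combine the two preceding sections to prove Theorems~\ref{main} and~\ref{tate} and Corollary~\ref{cor}.

Let $\cF$ be a nonempty family. The representations $\lambda$ and $\rho-\tau$ have no nonzero $C_2$-fixed vectors, so suspending by them has no effect after smashing with $\tEF$. For finite $T$, Theorem~\ref{duality} therefore gives
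\[ F(\tEF,X_T)\simeq I_\Z\big(\Sigma^{2+d\rho}\,\tEF\wedge(\Gamma_T\otimes X_T)\big). \]
The module inside the parentheses has contractible underlying spectrum. Its $H$-equivariant homotopy groups are thus killed by $\mathrm{tr}_e^H(1)=|H|\in\pi_0^HR$, and its rational dual vanishes. Hence, for every system of generators,
\begin{equation}\label{fiber}
F(\tEF,X_T)\simeq\Sigma^{-3-d\rho}\,I\big(\tEF\wedge(\Gamma_T\otimes X_T)\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) follows from~\eqref{fiber} and~\eqref{star}, since $\tEF\wedge\tEG\simeq\tEF$.

Let $C$ be the cofiber of $X\to F(EG_+,X)$. By (1), the group $\pi_\alpha^HC$ is the Pontryagin dual of $\pi_0^HY_\alpha$, where
\[ Y_\alpha=\Sigma^{\alpha+2+d\rho}\,\tEG\wedge X. \]
The underlying spectrum of $Y_\alpha$ is contractible. For $J\neq e$, the spectrum $\Phi^JY_\alpha$ is the suspension of the connective spectrum $\Phi^JX$ by $\dim\alpha^J+2+d\,|G:J|$. Under the hypothesis of (2), $Y_\alpha$ is therefore $1$-connective as an $H$-spectrum. So $\pi_\alpha^HC=\pi_{\alpha+1}^HC=0$, which proves (2).

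For (3), take $\alpha=q$. Since $d>0$, the spectrum $\Phi^JY_q$ is $1$-connective for each proper subgroup $J$ of $H$. By isotropy separation,
\[ \pi_0^HY_q\cong\pi_0\Phi^HY_q=\pi_0\Phi^HX=\Z/2. \]
As $X$ is connective and $q<0$, we have $\pi_qX^H=0$ and $\pi_qX^{hH}\cong\pi_q^HC\cong\Z/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tate}]
Let $\cF$ be the family of proper subgroups of $H$. The spectrum $I(\tEF\wedge X)$ is contractible on restriction to these subgroups. So its geometric $H$-fixed points agree with its $H$-fixed points, which are $I\Phi^HX$. Applying $\Phi^H$ to Theorem~\ref{main}(1) gives a cofiber sequence
\[ \Phi^HX\longrightarrow t_HX\longrightarrow\Sigma^{-2-rd}I\Phi^HX. \]
The first term is connective, and the third has homotopy only in degrees $\leq-2$. So the first map is a connective cover, and the third term gives the negative homotopy groups of $t_HX$.

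By Proposition~\ref{geometric}, the homotopy of the first term is $A_r[b]$. By Lemma~\ref{algebra}, the graded dual of $A_r$ is isomorphic to $A_r$ shifted down by $|b|-2-rd$. The dual of $A_rb^l$, shifted down by $2+rd$, is thus isomorphic to $A_rb^{-l-1}$. Summing over $l\geq0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) The quotient is $X_T$, for the standard generators and $T=\{2^k-1\mid k\in U\}$. If $U$ is finite, it is not complete, by Theorem~\ref{main}(1) and the fact that $\Phi^GX_T\neq0$.

Suppose that $U$ is infinite. By~\eqref{star}, for each finite $T_0\subseteq T$ the spectrum
\[ \tEG\wedge\kappa^{T_0}\simeq\Sigma^{d(T_0)\rho}\,\tEG\wedge X_{T_0} \]
is $d(T_0)$-connective. Passing to the colimit gives $\tEG\wedge\kappa^T\simeq*$. By Proposition~\ref{general}, $F(\tEG,X_T)\simeq\nabla(\tEG\wedge\kappa^T)\simeq*$.

(2) Write $X=X_T=\BPGm$, and let $\mathcal T$ be the thick subcategory generated by its underlying spectrum. Coning off the finitely many generators of $P$ shows that $H\Z\in\mathcal T$.

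Choose $E$ as in Lemma~\ref{torsion}. Since $K_E$ is a compact module and $\tEG=S^{\infty\lambda}$, the canonical map $K_E\to\Sigma^{k\lambda}L_T\otimes K_E$ is null for some $k$. Smashing with $K_{T^c\setminus E}$, we see that the Euler class $X\to\Sigma^{k\lambda}X$ factors through $\Sigma^{k\lambda}\Gamma_T\otimes X$. As $X^H$ is connective, the induced map $f\colon X^H\to(\Sigma^{k\lambda}X)^H$ factors through the connective cover $Y$ of $(\Sigma^{k\lambda}\Gamma_T\otimes X)^H$.

By Lemma~\ref{filtration}, $Y$ has finitely many nonzero homotopy groups, each finitely generated. So $Y\in\mathcal T$. The fiber $(S(k\lambda)_+\wedge X)^H$ of $f$ also lies in $\mathcal T$, because $S(k\lambda)$ is a finite free complex. Hence the pullback of $X^H\to(\Sigma^{k\lambda}X)^H\leftarrow Y$ lies in $\mathcal T$. The factorization of $f$ makes $X^H$ a retract of this pullback.
\end{proof}

Finite height entered the proof of Theorem~\ref{main} only through~\eqref{star}. That condition is also necessary. So for an arbitrary system of generators, either the sharp range holds or there is no range at all.

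\begin{prop}\label{dichotomy}
For any system of generators and any finite $T$, the following are equivalent for $X=X_T$.
\begin{itemize}
\item[\rm(a)] For every $H$, the fiber of $X^H\to X^{hH}$ is bounded above.
\item[\rm(b)] Condition~\eqref{star} holds.
\item[\rm(c)] The conclusions of Theorem~\ref{main} hold.
\end{itemize}
\end{prop}

\begin{proof}
We have shown that (b) implies (c), and (c) clearly implies (a). Assume (a). By~\eqref{fiber}, $\tEG\wedge(\Gamma_T\otimes X)$ is bounded below. Hence $\Phi^H(L_T\otimes X)$ is bounded below for $H\neq e$. By~\eqref{phinorm}, it becomes contractible when the finitely many elements $\varphi(\gamma^jx_i)$ with $i\in T$ are coned off. These have positive degree, so coning them off does not change the lowest nonzero homotopy group. Thus $\Phi^H(L_T\otimes X)\simeq*$ for all $H\neq e$, which is (b).
\end{proof}

\begin{exam}
These conditions can fail for a quotient with the same underlying homotopy groups as $\BPGm$. Take $G=C_4$ and $T=\{1,3\}$. In the standard system, replace $t_k$ by
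\[ t_k'=t_k+t_1^{2^k-4}t_2\qquad\text{for }k\geq3. \]
The map $\Phi^{C_2}R=MO\wedge MO\to H\F_2\wedge H\F_2$ kills $\varphi(\gamma^jx_i)$ when $i$ is not of the form $2^k-1$. It sends $\varphi(t_k)$ and $\varphi(\gamma t_k)$ to the Milnor generators $\xi_k$ and their conjugates $\zeta_k$, in an order that depends on conventions~\cite{msz}.

By~\cite[Theorem 1.2]{quot}, there is an associative $H\F_2\wedge H\F_2$-algebra $Y$ whose coefficient ring is the quotient $\F_2[\xi_1]$ of the dual Steenrod algebra by $(\xi_2,\xi_3,\ldots)$. In this ring $\zeta_k=\xi_1^{2^k-1}$, so both $t'_k$ and $\gamma t'_k$ map to zero for $k\geq3$. By~\eqref{phinorm}, the unit of $Y$ extends to a module map $\Phi^{C_2}X_T\to Y$. So no power of $\varphi(t_1)$ kills the bottom class of $\Phi^{C_2}X_T$. But inverting $\varphi(t_1)$ kills $\Phi^{C_2}\Gamma_T$, and so~\eqref{star} fails.
\end{exam}

\section{The $RO(C_2)$-graded coefficients of $\BPGm$}

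It remains to prove Theorem~\ref{coeff}. Its first assertion is~\eqref{finite}. For the rest we restrict $X=\BPGm$ to $C_2$ and compare spectral sequences, as in~\cite[\S3]{hu}.

The Borel cohomology spectral sequence of $X$ has $E_1=P[u^{\pm1},a]$, filtered by powers of $a$. Inverting $a$ gives the Tate spectral sequence. Since $R$ is a wedge of suspensions of $\BPR$, its Tate spectral sequence is known from~\cite{hk}. For $k\geq0$ it has
\[ E_{2^k}=Q/(v_0,\ldots,v_{k-1})[u^{\pm2^k},a^{\pm1}]. \]
The next nonzero differential is linear over $Q[u^{\pm2^{k+1}},a^{\pm1}]$, and is given by
\[ d_{2^{k+1}-1}(u^{2^k})=v_ka^{2^{k+1}-1}. \]

We claim that for $k\leq h+1$ the Tate spectral sequence of $X$ has
\[ E_{2^k}=P/(v_0,\ldots,v_{k-1})[u^{\pm2^k},a^{\pm1}], \]
a quotient of the same page for $R$. If this holds for some $k\leq h$, then the differentials up to $d_{2^{k+1}-1}$ are induced from those for $R$. The claim for $k+1$ follows because $v_0,\ldots,v_h$ is regular in $P$.

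We arrive at $E_{2^{h+1}}=A_g[u^{\pm2^{h+1}},a^{\pm1}]$. For degree reasons, a further differential would lower the exponent of $u$ by some $l2^{h+1}>0$ and raise the weight by $l2^{h+1}-1$. This exceeds the top weight of $A_g$, by Lemma~\ref{algebra}. So both spectral sequences collapse at this page, and they converge strongly. In each degree, the Tate $E_\infty$-term lies in a single filtration.

An element of the Borel $E_1$-term is a permanent cycle exactly when it is one in the Tate spectral sequence. An element of filtration $s$ is a boundary exactly when it is a boundary there for the differentials of length at most $s$. By the description above, the permanent cycles in $Pu^ja^s$ are $Z_j'u^ja^s$ and the boundaries are $\mathfrak b_{j,s}u^ja^s$. So the Borel $E_\infty$-term is the first sum in Theorem~\ref{coeff}. For $s\geq2^{h+1}-1$, the quotient $Z'_j/\mathfrak b_{j,s}$ is $0$ or $A_g$, so each degree meets only finitely many filtrations.

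Let $C$ again be the cofiber of $X\to F(EG_+,X)$. By the Tate diagram and Theorem~\ref{tate}, $\pi_\star^{C_2}C$ is the part of the Tate coefficients in degrees $p+q\sigma$ with $p<0$. An element of weight $w$ in $A_gu^ja^s$ has $p=w+j$, and $0\leq w<2^{h+1}$. Hence
\[ \pi_\star^{C_2}C=\bigoplus_{l\geq1}A_g[a^{\pm1}]\,u^{-l2^{h+1}}. \]
The map from Borel cohomology hits exactly the terms with a nonnegative power of $a$. On the associated graded, it is given there by the projection $P/\mathfrak b_{j,s}\to P/\mathfrak a_j=A_g$, where $j=-l2^{h+1}$. So its kernel has associated graded $\bigoplus(Z_j/\mathfrak b_{j,s})u^ja^s$, and its cokernel consists of the terms with a negative power of $a$. The long exact sequence of $X\to F(EG_+,X)\to C$ now gives the second formula of Theorem~\ref{coeff}, up to extensions.

To settle the extensions, note that all the groups in question are finitely generated over $\Z$. A torsion element $y$ restricts to zero in the torsion-free underlying homotopy, so $2y=\mathrm{tr}\,\mathrm{res}\,y=0$. In both formulas, the terms with $s=0$ form a free quotient group, and the remaining terms filter its kernel, which is finite in each degree. This kernel is therefore an $\F_2$-vector space, and all the additive extensions split. This proves Theorem~\ref{coeff}.

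\end{document}
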